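\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\CC{\mathbb{C}}\def\RR{\mathbb{R}}\def\QQ{\mathbb{Q}}
\def\PP{\mathbb{P}}\def\AA{\mathbb{A}}\def\GG{\mathbb{G}}\def\DD{\mathbb{D}}
\def\M{\mathcal{M}}\def\Hg{\mathcal{H}}\def\X{\mathcal{X}}
\def\I{\mathcal{I}}\def\K{\mathcal{K}}\def\G{\mathcal{G}}\def\F{\mathcal{F}}
\def\E{\mathsf{E}}\def\e{\epsilon}
\DeclareMathOperator{\dlog}{dlog}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Gr}{Gr}
\def\pt{\mathrm{pt}}

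\begin{document}

\title{Obstructions to completing the toric symbol}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section*{Introduction}

Let $K\subset\CC$ be a number field, and let $\phi\in K[x_1^{\pm1},\ldots,x_n^{\pm1}]$ ($n\geq2$) have the origin in the interior of its Newton polytope $\Delta$. A theorem of Duistermaat and van der Kallen \cite{DvK} embeds $T=\GG_m^n$ in a smooth variety $\X_-$ on which $\phi$ becomes a proper map to $\AA^1$ and $\Omega=\dlog x_1\wedge\cdots\wedge\dlog x_n$ stays holomorphic. Doran and Kerr \cite{DK} study two questions about such a model. Neither depends on its choice.

\medskip\noindent\underline{Question 1 (Nori)}: \emph{Do the periods of $\Omega$ on $\X_-$ lie in $\QQ(n)$?}

\medskip\noindent\underline{Question 2}: \emph{Is the toric symbol $\xi=\{x_1,\ldots,x_n\}$ the restriction of a class in $H^n_\M(\X_-,\QQ(n))$?}

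\medskip
A positive answer to the second gives a positive answer to the first. For $n=2$, Rodriguez-Villegas \cite{RV} found the relevant condition: the edge polynomials should vanish only at roots of unity. In general a face $\sigma$ of $\Delta$ determines a torus $T_\sigma$, with coordinate symbol $\xi_\sigma$, and the face polynomial cuts out a hypersurface $D^*_\sigma\subset T_\sigma$. Following \cite{DK}, call $\phi$ \emph{regular} if $D_\sigma^*$ is smooth for all proper faces, and \emph{tempered} if $\xi_\sigma$ vanishes on $D_\sigma^*$ for all proper faces.

\medskip\noindent\textbf{Theorem} \cite[Thms.\ 0.1, 1.7]{DK}\textbf{.} \emph{Let $n\leq4$, and let $\phi$ be reflexive, regular and tempered. If $n=4$, suppose in addition that $K$ is totally real and that the curves and points among the $D_\sigma^*$ are rational over $K$. Then Question 2 has a positive answer.}

\medskip
For $n\leq3$ they also allow certain irregular $\phi$; see \cite{Ke1} for a variant. Da Silva \cite{dS} treated Minkowski polynomials in three variables, and Ovcharenko \cite{Ov} a larger class in $n\leq4$ variables, defined over a totally real abelian field when $n=4$. The extended symbol is also a basic input to the study of Ap\'ery constants in \cite{GKS,Ke2}.\footnote{In much of this later work ``tempered'' means that $\xi$ extends. We keep the original facewise meaning.}

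One would like to know whether regular and tempered suffice for every $n$, and if not, what is missing. They do not suffice for any $n\geq4$, and our main result identifies what is missing. Write $\sigma^\circ$ for the face of the polar polytope dual to $\sigma$, and $g_k(\sigma^\circ)$ for its $g$-numbers \cite{St}. For regular $\phi$ and $d=\dim\sigma$, put $V_\sigma=H^d(T_\sigma,D_\sigma^*;\QQ(d))$. We count the empty face as a face of codimension $n+1$, with $\emptyset^\circ=\Delta^\circ$ and $V_\emptyset=\QQ$.

\begin{thm}\label{A}
Let $\phi$ be regular and tempered, with $n$ arbitrary. Each face $\sigma$ of odd codimension $2k+1\geq3$ carries a class
\[\theta_\sigma\in\Ext^1_{\mathrm{MHS}}(\QQ,V_\sigma(k))^{\oplus g_k(\sigma^\circ)},\]
defined once the classes in smaller codimension vanish.

\emph{(a)} Question 1 has a positive answer if and only if all $\theta_\sigma$ vanish.

\emph{(b)} Suppose that the motive of $D_\tau^*$ becomes mixed Tate over a finite extension of $K$ whenever $\tau$ has codimension $\geq2$. Then Question 2 has a positive answer if and only if all $\theta_\sigma$ vanish for every embedding $K\hookrightarrow\CC$.
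\end{thm}

For instance, suppose $\Delta$ is simple. If $n$ is odd there is no obstruction at all. If $n$ is even there is exactly one, which in the situation of (b) comes from $K_{n-1}(K)\otimes H^n_{\mathrm{prim}}(\PP_\Delta,\QQ)$. Reflexivity plays no role. The ``if'' statements also hold without regularity, once temperedness is suitably interpreted, and they then produce a class on the singular pencil itself (Theorem \ref{main} and Proposition \ref{bdry}). The theorem of Doran and Kerr quoted above is a special case (Corollary \ref{cases}).

The Laurent polynomials that occur as mirrors of Fano varieties are often irregular. Up to dimension five there is a criterion for them which involves neither a condition on singularities nor a computation with symbols.

\begin{thm}\label{B}
Let $n\leq5$ and let $K$ be totally real. Suppose that all roots of edge polynomials are $\pm1$, and that for each proper face $\sigma$ the motive with compact support of $D_\sigma^*$ is mixed Tate over $K$. Then Question 2 has a positive answer. If $\phi$ is regular and tempered, the hypothesis on the motive may be omitted for facets.
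\end{thm}

Finally, the new obstructions do occur. Put $\zeta=e^{2\pi i/3}$.

\begin{thm}\label{C}
The following Laurent polynomials are reflexive, regular and tempered, and Question 1 has a negative answer for each of them:
\begin{align}
\phi_n&=\frac{x+1+x^{-1}}{y_1\cdots y_{n-2}}+y_1+\cdots+y_{n-2}+w+\frac1w\qquad(n\geq4),\label{ex1}\\
\phi'&=\frac{\sum_{a,b=0}^2\zeta^{ab}x_a^3y_b^3}{x_0x_1x_2\,y_0y_1y_2}\qquad\text{on the torus of }\PP^2\times\PP^2.\label{ex2}
\end{align}
\end{thm}

Over $\QQ$, the polynomial $\phi_4$ satisfies every hypothesis of Doran and Kerr except the rationality of two points. Over $\QQ(\zeta)$ it satisfies every hypothesis except total reality. So neither can be dropped. The remaining one, rationality of the curves, can be dropped for Question 1 (Proposition \ref{curves}). For $\phi_4$ the obstruction sits on an edge. The polytope of $\phi'$ is simple, and its obstruction is $\theta_\emptyset$.

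Two things are left open. We cannot remove the Tate hypothesis from Theorem \ref{A}(b). It enters only through Lemma \ref{lef}, which for a curve of positive genus would include the rigidity conjecture for indecomposable $K_3$. Also, for irregular $\phi$ we prove only sufficiency, and we do not claim to recover every irregular case with $n=3$ of \cite[Thm.\ 1.7]{DK}.

As in \cite{DK}, we start from the residue of $\xi$ along the toric boundary. In \S1 we take this residue with coefficients in the intersection complex of $\PP_\Delta$. In \S2 we try to support it away from the base locus, one codimension at a time; since the complement of the hypersurface is affine, Artin vanishing removes most of the possible obstructions. Families satisfying the criteria in every dimension are given in \S3, and Theorem \ref{C} is proved in \S4.

\section{\textbf{The boundary class of a Laurent polynomial}}

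In this section and the next, $\Delta$ is any $n$-dimensional lattice polytope. We assume $0\in\mathrm{Int}\,\Delta$ only when the pencil $\lambda-\phi$ is involved. All coefficients are rational.

\subsection{Toric data and cohomology theories}

Let $P=\PP_\Delta$, with open torus $j:T\to P$ and boundary $i:\DD\to P$. Write $\Delta(c)$ for the set of faces of codimension $c$. For a nonempty face $\sigma$ we always put $d=\dim\sigma$ and $c=n-d$, and we let $j_\sigma:T_\sigma\to P$ be the corresponding orbit. Viewing $\phi$ as a section of the ample bundle $\mathcal{O}(1)$, set
\[X=\{\phi=0\},\qquad U=P\setminus X,\qquad D=X\cap\DD,\qquad D_\sigma^*=X\cap T_\sigma.\]
Thus $U$ is affine, and $X$ contains no orbit.

We work in two settings at once:
\begin{itemize}
\item[$(\M)$] constructible motives on $K$-varieties \cite{CD};
\item[$(\Hg)$] bounded complexes of mixed Hodge modules on complex varieties \cite{Sa}.
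\end{itemize}
Both have the six operations, and each embedding $K\hookrightarrow\CC$ gives a realization functor commuting with them \cite{Tu}. For an object $A$ on the point put $\E^a(A)=\Hom(\QQ,A[a])$. We write $R\Gamma$ and $R\Gamma_c$ for the direct images to the point, and $H^a=\E^aR\Gamma$, $H^a_c=\E^aR\Gamma_c$. So $H^a(Z,q):=H^a(Z,\QQ(q))$ is motivic cohomology (computed by hyper-resolutions if $Z$ is singular), respectively absolute Hodge cohomology. By Borel's theorem \cite{Bo} in case $(\M)$, and directly in case $(\Hg)$,
\begin{equation}\label{point}
H^a(\pt,q)=\begin{cases}\QQ,&a=q=0,\\ K_{2q-1}(K)_\QQ\ \text{ resp. }\ \CC/\QQ(q),&a=1,\ q\geq1,\\0,&\text{otherwise.}\end{cases}
\end{equation}
The realizations are jointly injective on these groups \cite{Bo,Bu}, and $K_{2q-1}(K)_\QQ=0$ when $q$ is even and $K$ is totally real. For a split torus $S$ with character lattice $M$,
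\begin{equation}\label{torus}
H^a(S,q)=\textstyle\bigoplus_b\bigwedge^bM\otimes H^{a-b}(\pt,q-b),
\end{equation}
and residues along toric divisors act by contraction on $\bigwedge^bM$.

A motive over $K$ is \emph{Tate} if it lies in the thick subcategory generated by the $\QQ(q)$. This subcategory has a $t$-structure, on whose heart the Hodge realization is exact, faithful and compatible with weight filtrations \cite{Le,DG}. So a Tate motive $A$, like any object on the point in $(\Hg)$, has cohomology objects $h^aA$. In both cases there are no extensions of degree $\geq2$, whence $A\cong\bigoplus h^aA[-a]$ and
\begin{equation}\label{split}
\E^a(A)\cong\Hom(\QQ,h^aA)\oplus\Ext^1(\QQ,h^{a-1}A).
\end{equation}
We call a face $\sigma$ \emph{Tate} if $R\Gamma_c(D_\tau^*)$ is Tate for all $\tau\subseteq\sigma$, and \emph{potentially Tate} if this holds over a finite extension of $K$. Edges are potentially Tate, and so is a $2$-face whose curve has rational components.

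\subsection{The intersection motive}

We recall the intersection cohomology of $P$ from \cite{St,Fi,DL}. Normalize the intersection complex to be $\QQ$ on $T$. Along $T_\sigma$ (for $c\geq1$) its stalk cohomology has dimension $g_k(\sigma^\circ)$ in each degree $2k<c$ and vanishes in all other degrees. The groups $IH^*(P)$ lie in even degrees, and for $n=2k$ the kernel $IH^n_{\mathrm{prim}}(P)$ of $c_1(\mathcal{O}(1))$ on $IH^n(P)$ has dimension $g_k(\Delta^\circ)$. Always $g_0=1$. A simplex has $g_k=0$ for $k\geq1$, and an $r$-gon has $g_1=r-3$.

Fix a projective toric resolution $\pi:\tilde P\to P$.

\begin{lem}\label{IC}
There is a direct summand $\I$ of $\pi_*\QQ$, equal to $\QQ$ over $T$, with
\[j_\sigma^!\I\cong\bigoplus_{0\leq2k<c}\QQ(k-c)[2k-2c]^{\oplus g_k(\sigma^\circ)}\quad(c\geq1),\qquad
R\Gamma(P,\I)\cong\bigoplus_kIH^{2k}(P)\otimes\QQ(-k)[-2k].\]
If $P$ is simplicial, then $\QQ\to\pi_*\QQ\to\I$ is an isomorphism.
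\end{lem}

\begin{proof}
It suffices to treat $(\M)$. Call an object on a split torus \emph{even} if it is a finite sum of objects $\QQ(a)[2a]$. Since $CH^a$ of a torus vanishes for $a\neq0$, Betti realization identifies the category of even objects with that of evenly graded vector spaces. In particular, summands of even objects are even.

Over $T_\sigma$ the map $\pi$ is a product, with fiber $F_\sigma$ say. A generic cocharacter in the normal cone of $\sigma$ contracts a transversal slice to its fixed point. Hence $F_\sigma$ is the union of the repelling Bia\l ynicki-Birula cells in the smooth preimage of that slice. So $F_\sigma$, like $\tilde P$, is paved by affine spaces, and by \eqref{point} both $R\Gamma(F_\sigma)$ and $R\Gamma(\tilde P)$ are even. By base change and duality, so are $j_\sigma^*\pi_*\QQ$ and $j_\sigma^!\pi_*\QQ$.

As in \cite{CH}, $\mathrm{End}(\pi_*\QQ)=CH_n(Q)$ for $Q=\tilde P\times_P\tilde P$, and Betti realization is the cycle class map to $H_{2n}(Q)$. Now $Q$ is stratified by split tori. By localization, the closures of the $n$-dimensional strata span both $CH_n(Q)$ and $W_{-2n}H_{2n}(Q)$. The decomposition theorem in $(\Hg)$ gives a projector onto the intersection complex, and its class lies in $W_{-2n}$. It therefore comes from the finite-dimensional algebra $CH_n(Q)$, and lifts to an idempotent there. Let $\I$ be the image of this idempotent.

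The objects $j_\sigma^*\I$, $j_\sigma^!\I$ and $R\Gamma(P,\I)$ are even. All the assertions can thus be checked in the Betti realization, where they follow from the facts recalled above and Verdier duality.
\end{proof}

\subsection{Restricting the residue to the base locus}

If $0\in\mathrm{Int}\,\Delta$, the equation $\lambda=\phi$ defines a subvariety $Y=T\sqcup(\AA^1\times D)$ of $\AA^1\times P$. Put $\tilde Y=Y\times_P\tilde P$. We say that \emph{$\xi$ completes} if it extends to $H^n(\tilde Y,n)$.

\begin{rem}\label{models}
(i) One may replace $\tilde P$ here by any simplicial projective toric variety $P'$ birational over $P$, such as the one used in \cite{DK}. Indeed, by Lemma \ref{IC}, $\QQ_{P'}$ is a retract of the direct image of $\QQ$ from any projective toric resolution of $P'$. By proper base change the same holds on the pencils.

(ii) Given $\X_-$ as in the Introduction, resolve the closure of $T$ in $\X_-\times\tilde P$. The resulting smooth variety $Z$ maps to $\tilde Y$ and is proper and birational over $\X_-$. If $\xi$ completes, or merely extends to $Z$, then push-forward extends it to $\X_-$.
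\end{rem}

Put $\K=i_*i^!\I(n)$. The triangle $\K\to\I(n)\to j_*\QQ(n)$ has a connecting map $\partial:H^n(T,n)\to H^{n+1}(P,\K)$. We define the \emph{boundary class} of $\phi$ to be
\[o(\phi):=(\partial\xi)|_X\in H^{n+1}(X,\K)=H^{n+1}(D,\K).\]

\begin{prop}\label{bdry}
\emph{(a)} Suppose $o(\phi)=0$. Let $f:Z\to\tilde P$ be a morphism such that $\pi f$ sends $E:=Z\setminus f^{-1}(T)$ into $D$. Then $f^*\xi$ extends to $H^n(Z,n)$. In particular, if $0\in\mathrm{Int}\,\Delta$ then $\xi$ completes.

\emph{(b)} Suppose $\phi$ is regular and $0\in\mathrm{Int}\,\Delta$. If $\eta\in H^n(T,n)$ extends to $\tilde Y$, then $(\partial\eta)|_X=0$. Thus $\xi$ completes if and only if $o(\phi)=0$. Moreover $\tilde Y$ is smooth.
\end{prop}

\begin{proof}
(a) Put $g=\pi f$. The inclusion of $\I$ in $\pi_*\QQ$ gives by adjunction a map $g^*\I\to\QQ_Z$ which is the identity over $T$. It extends to a morphism from $g^*(\K\to\I(n)\to j_*\QQ(n))$ to the localization triangle of $(Z,E)$. As $g^*\K$ is supported on $E$, we get
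\begin{equation}\label{compare}
R\Gamma(D,\K)\to R\Gamma(E,g^*\K)=R\Gamma(Z,g^*\K)\to R\Gamma_E(Z,\QQ(n)).
\end{equation}
This map sends $(\partial\eta)|_X$ to the obstruction in $H^{n+1}_E(Z,n)$ to extending $f^*\eta$.

(b) Near an orbit $O$ of codimension $r\geq1$ we have $\tilde P=O\times\AA^r$, and the equation of $\tilde Y$ restricts on $O$ to the pullback of a face polynomial. By regularity, $\tilde Y\to\AA^r$ is smooth at the points over $O$. So $\tilde Y$ is smooth, and by smooth base change its localization triangle is pulled back from that of $\tilde P$. Here $E=\AA^1\times\pi^{-1}(D)$. Homotopy invariance and proper base change now give $R\Gamma_E(\tilde Y,\QQ(n))=R\Gamma(D,i^!\pi_*\QQ(n))$, and \eqref{compare} is the inclusion of a direct summand.
\end{proof}

\subsection{The face complexes}

For a nonempty face $\sigma$, possibly $\Delta$ itself, set
\[V_\sigma=R\Gamma_c(U,j_{\sigma*}\QQ)(d)[d],\qquad L_\sigma=R\Gamma(X,j_{\sigma*}\QQ)(d)[d],\]
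so that there is a triangle
\begin{equation}\label{tri}
V_\sigma\to R\Gamma(T_\sigma)(d)[d]\to L_\sigma.
\end{equation}
Put also $V_\emptyset=\QQ$ and $L_\emptyset=0$.

\begin{defn}
The face $\sigma$ is \textbf{split} if $\xi_\sigma\in H^d(T_\sigma,d)$ maps to zero in $\E^0(L_\sigma)$, or equivalently lifts to $\E^0(V_\sigma)$. We call $\phi$ \textbf{well tempered} if all facets are split, and \textbf{split} if $\Delta$ is.\footnote{This is a version, adapted to singular hypersurfaces, of the \emph{exact} polynomials of the Mahler measure literature; see e.g.\ \cite{DAL}. The homology groups computed by $V_\sigma$ are those used in \cite{HLYZ} to solve GKZ systems.}
\end{defn}

For $\tau\subseteq\sigma$, the closure of $T_\sigma$ is near $T_\tau$ a product $T_\tau\times A$, with $A$ an affine toric variety having a fixed point. We draw two consequences.

First, if $\phi$ is regular and $\tau\neq\sigma$, the closure of $D^*_\sigma$ is smooth over $A$ along $D_\tau^*$. Smooth base change gives $L_\sigma=R\Gamma(D_\sigma^*)(d)[d]$. Hence $\sigma$ is split exactly when $\xi_\sigma$ vanishes on $D_\sigma^*$. This vanishing passes to smaller faces by taking residues, so \emph{a regular $\phi$ is well tempered if and only if it is tempered}.

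Second, for any $\phi$, the stalk at the fixed point of $A$ of the direct image of $\QQ$ from the open torus is $R\Gamma$ of that torus.\footnote{This is Springer's homotopy argument. Let $\F$ be the fiber of the map from the direct image to its stalk, and $a:\AA^1\times A\to A$ a contracting action. Then $a^*\F$ is the extension by zero of $pr^*\F$ from $\GG_m\times A$. The resulting map $a^*\F\to pr^*\F$ is an $\AA^1$-homotopy between the identity and zero on $R\Gamma(A,\F)$.} Stratifying $X$ by orbits, we see that $L_\sigma$ is an iterated extension of copies of
\begin{equation}\label{pieces}
R\Gamma_c(D_\tau^*)(a)[a],\qquad\tau\subseteq\sigma,\quad1\leq\dim\tau\leq a\leq d.
\end{equation}
The pieces with $a=1$ occur once for each edge $e\subseteq\sigma$, and form a quotient of $L_\sigma$. We call the maps $L_\sigma\to R\Gamma(D_e^*)(1)[1]$ the \emph{edge residues}. They send the class of $\xi_\sigma$ to $\pm\xi_e|_{D_e^*}$, which vanishes exactly when the roots of the edge polynomial are roots of unity.

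\begin{lem}\label{lef}
Work in $(\Hg)$, or in $(\M)$ with $\sigma$ Tate.

\emph{(a)} $L_\sigma$ has weights $\leq-2$. We have $\Gr^W_{-2}h^aL_\sigma=0$ for $a<-1$, and the edge residues are jointly injective on $\Gr^W_{-2}h^{-1}L_\sigma$.

\emph{(b)} $\E^a(V_\sigma(k))=0$ if $a<0\leq k$ or $a=0<k$. The map $\E^0(V_\sigma)\to H^d(T_\sigma,d)$ is injective.

\emph{(c)} In $(\M)$, the realizations are jointly injective on $\E^1(V_\sigma(k))$ for $k\geq1$.

\noindent Parts \emph{(b)} and \emph{(c)} also hold if $\sigma$ is potentially Tate.
\end{lem}

\begin{proof}
In $(\M)$, both $L_\sigma$ and $V_\sigma$ are Tate by \eqref{pieces} and \eqref{tri}. So degrees and weights may be computed in the realization.

(a) The weights of $R\Gamma_c(D^*_\tau)$ are at most $2\dim\tau-2$, and this weight occurs only in degree $2\dim\tau-2$. So \eqref{pieces} has weights $\leq-2$, and weight $-2$ occurs only for $a=\dim\tau$, in degree $\dim\tau-2$. This degree is nonnegative unless $\tau$ is an edge.

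(b) Since $U$ is affine and $j_{\sigma*}\QQ[d]$ lies in nonnegative perverse degrees, Artin vanishing gives $h^aV_\sigma=0$ for $a<0$. By (a) and \eqref{tri}, $V_\sigma$ has weights $\leq0$, and its $\Gr^W_0$ maps isomorphically to that of $R\Gamma(T_\sigma)(d)[d]$. Now apply \eqref{split}, noting that a morphism $\QQ\to h^0V_\sigma$ is determined by its effect on $\Gr_0^W$.

(c) By \eqref{split} the group is $\Ext^1(\QQ,h^0V_\sigma(k))$. On objects of negative weights, $\Ext^1(\QQ,-)$ is left exact in both settings. Induction on the weight filtration reduces us to the groups \eqref{point}.

The last assertion holds because, by the trace, finite extension of the base field is injective on all these groups.
\end{proof}

For regular $\phi$ we have $V_\sigma=R\Gamma(T_\sigma,D^*_\sigma)(d)[d]$. Its realization has no cohomology in positive degrees either, so it is the Hodge structure $V_\sigma$ of the Introduction.

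\section{\textbf{Completing the symbol}}

\subsection{The obstruction classes}

\begin{thm}\label{main}
Let $n\geq2$. Work in $(\Hg)$, or in $(\M)$ with all faces of codimension $\geq2$ potentially Tate. If $o(\phi)=0$, then $\phi$ is well tempered. Conversely, let $\phi$ be well tempered. Then there are classes
\[\theta_\sigma\in\E^1(V_\sigma(k))^{\oplus g_k(\sigma^\circ)},\qquad\sigma\in\Delta(2k+1),\quad3\leq2k+1\leq n+1,\]
each defined once those of smaller codimension vanish, with the following properties.

\emph{(i)} $o(\phi)=0$ if and only if all $\theta_\sigma$ vanish.

\emph{(ii)} The classes in $(\M)$ realize to those in $(\Hg)$, and each vanishes if all its realizations do.

\emph{(iii)} For $k=1$, the components of $\theta_\sigma$ lie in the image of $\E^0(L_\sigma(1))$.
\end{thm}

\begin{proof}
\emph{Step 1: filtering by codimension.} Let $u_c$ be the inclusion of the union of the orbits of codimension $\leq c$, and put $\K_c=u_{c*}u_c^*\K$. Then $\K_0=0$ and $\K_n=\K$, and there are localization triangles
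\begin{equation}\label{filt}
\textstyle\bigoplus_{\sigma\in\Delta(c)}\G_\sigma\to\K_c\to\K_{c-1},\qquad\G_\sigma:=j_{\sigma*}j_\sigma^!\I(n)\qquad(1\leq c\leq n).
\end{equation}
By Lemma \ref{IC} and $n=c+d$,
\begin{equation}\label{graded}
R\Gamma_c(U,\G_\sigma)[n+1]\cong\bigoplus_{0\leq 2k<c}V_\sigma(k)[2k+1-c]^{\oplus g_k(\sigma^\circ)}.
\end{equation}
The same formula holds for $R\Gamma(X,\G_\sigma)$, with $L_\sigma$ in place of $V_\sigma$. For $c\geq2$, Lemma \ref{lef}(b) now gives $H_c^{n+1}(U,\G_\sigma)=0$ and
\begin{equation}\label{obs}
H_c^{n+2}(U,\G_\sigma)=\begin{cases}\E^0(V_\sigma),&c=2,\\ \E^1(V_\sigma(k))^{\oplus g_k(\sigma^\circ)},&c=2k+1\geq3,\\0,&c\geq4\text{ even.}\end{cases}
\end{equation}
Denote the map $H^*_c(U,-)\to H^*(P,-)$ by a bar, and the image of $\partial\xi$ in $H^{n+1}(P,\K_c)$ by $(\partial\xi)_c$. Then $o(\phi)=0$ means that $\partial\xi=\bar\rho$ for some $\rho\in H_c^{n+1}(U,\K)$. Since $(\partial\xi)_1=(\pm\xi_\sigma)_{\sigma\in\Delta(1)}$, well temperedness means that $(\partial\xi)_1=\bar\rho_1$ for some
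\[\rho_1\in H_c^{n+1}(U,\K_1)=\textstyle\bigoplus_{\sigma\in\Delta(1)}\E^0(V_\sigma).\]
This proves the first assertion.

\emph{Step 2: defining the classes.} Choose such a $\rho_1$, and try to lift it successively to $\rho_c\in H_c^{n+1}(U,\K_c)$. By Step 1 each lift is unique if it exists, and the obstruction lies in the sum of the groups \eqref{obs}.

For $c=2$, the bar of the obstruction is the obstruction to lifting $(\partial\xi)_1$, which is zero. The bar is injective on $\E^0(V_\sigma)$ by Lemma \ref{lef}(b), so $\rho_2$ exists. For even $c\geq4$ there is no obstruction. For odd $c\geq3$, let the $\theta_\sigma$ be the components of the obstruction.

Suppose we reach $\rho_n$, and let $\beta$ be the image of $\bar\rho_n$ in $H^{n+1}(P,\I(n))$. By Lemma \ref{IC} and \eqref{point}, this group is zero for odd $n$, and is $IH^n(P)\otimes H^1(\pt,k)$ for $n=2k$. The class $c_1(\mathcal{O}(1))$ vanishes on $U$, so it annihilates $\rho_n$ and hence $\beta$. It acts on the even object $R\Gamma(P,\I)$ through its Betti realization. So for $n=2k$ we may set
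\[\theta_\emptyset:=\beta\in IH^n_{\mathrm{prim}}(P)\otimes H^1(\pt,k)\cong\E^1(\QQ(k))^{\oplus g_k(\Delta^\circ)}.\]

\emph{Step 3: independence of $\rho_1$.} In $(\Hg)$, Lemma \ref{lef}(b) applies to facets too, so $\rho_1$ is unique. The construction commutes with realization. By Lemma \ref{lef}(c), and the corresponding property of \eqref{point} when $\sigma=\emptyset$, the classes in $(\M)$ are determined by their realizations. By induction on the codimension they too are independent of $\rho_1$, and (ii) holds.

\emph{Step 4: proof of} (i). If $\partial\xi=\bar\rho$, take for $\rho_c$ the images of $\rho$. All lifts then exist, and $\beta=0$ by exactness. Conversely, if all $\theta_\sigma$ vanish, then $\rho_n$ exists and $\beta=0$. So $\bar\rho_n=\partial\eta$ for some $\eta\in H^n(T,n)$, and $\eta$ has the same residues as $\xi$ along all facets. By \eqref{torus},
\[H^n(T,n)=\textstyle\bigwedge^nM_\QQ\ \oplus\ \bigwedge^{n-1}M\otimes H^1(\pt,1).\]
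The facet normals span the dual of $M_\QQ$ and $n\geq2$, so contraction with them is jointly injective. Hence $\eta=\xi$ and $o(\phi)=0$.

\emph{Step 5: proof of} (iii). The difference $\bar\rho_2-(\partial\xi)_2$ comes from
\[\textstyle\bigoplus_{\tau\in\Delta(2)}H^{n+1}(P,\G_\tau)=\bigoplus_\tau H^{n-3}(T_\tau,n-2)=\bigoplus_\tau H^{n-4}(T_\tau,n-4)\cdot H^1(\pt,2),\]
the last equality by \eqref{torus}. For $n=2$ this is zero, so $\theta_\emptyset=0$. Let $n\geq3$ and $\sigma\in\Delta(3)$. Then $\bar\theta_\sigma$ is the $k=1$ component at $\sigma$ of the image of this difference under the connecting map of \eqref{filt}. That map is $H^*(\pt,*)$-linear up to sign. So the components of $\bar\theta_\sigma$ lie in $H^{n-3}(T_\sigma,n-4)\cdot H^1(\pt,2)$, and the first factor vanishes by \eqref{torus}. Now use \eqref{tri}.
\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of Theorem \ref{A}]
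We may take $\X_-=\tilde Y$. Part (b) follows from Proposition \ref{bdry}(b) and Theorem \ref{main}(i),(ii). For (a) it remains to show that $\xi$ completes in $(\Hg)$ if and only if $\Omega$ has periods in $\QQ(n)$.

The cohomology class of a completion is rational and lies in $F^n$. It is represented by a logarithmic $n$-form restricting to $\Omega$ on $T$, hence by $\Omega$. Conversely, if $[\Omega]$ is rational then it is a Hodge class, and lifts to $H^n(\tilde Y,n)$. On $T$ this lift is $\xi+\kappa$ with $\kappa\in\bigwedge^{n-1}M\otimes\CC/\QQ(1)$. By Proposition \ref{bdry}(b) and temperedness, the residue of $\kappa$ along each facet $\sigma$ dies in $\E^0(L_\sigma)$. Taking edge residues gives $m_e\wedge\kappa=0$ for every edge direction $m_e$. These directions span $M_\QQ$, so $\kappa=0$.
\end{proof}

\begin{cor}\label{cases}
In the situation of Theorem \ref{main}, let $\phi$ be well tempered, not necessarily regular, with $0\in\mathrm{Int}\,\Delta$. Then $\xi$ completes in each of the following cases:

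\emph{(a)} $n\leq3$;

\emph{(b)} $\Delta$ is simple, and either $n$ is odd or $H^n_{\mathrm{prim}}(P,\QQ)=0$;

\emph{(c)} in $(\M)$: $\Delta$ is simple, $4\mid n$, and $K$ is totally real;

\emph{(d)} in $(\M)$: $n=4$, $K$ is totally real, and every edge lying on more than three facets has its roots in $K$.
\end{cor}

\begin{proof}
We show that all $\theta_\sigma$ vanish. In (a) the faces of codimension $3$ are empty or vertices, so $L_\sigma=0$ and (iii) applies. If $\Delta$ is simple then $\sigma^\circ$ is a simplex for $\sigma\neq\emptyset$, and only $\theta_\emptyset$ remains. In (b) and (c) it is absent or lies in a zero group. In (d), $\theta_\emptyset$ lies in a sum of copies of $K_3(K)_\QQ=0$. An edge $e$ on exactly three facets has $g_1(e^\circ)=0$. For the other edges, $\E^0(L_e(1))=H^1(D_e^*,2)$ is again a sum of copies of $K_3(K)_\QQ$.
\end{proof}

For Question 1 in dimension four, the curves may have any genus.

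\begin{prop}\label{curves}
Let $n=4$ and $0\in\mathrm{Int}\,\Delta$. Let $\phi$ be regular and tempered over a totally real field $K$, with all edge roots in $K$. Then Question 1 has a positive answer.
\end{prop}

\begin{proof}
Put $\tilde D=\pi^{-1}(D)$, and let $\Sigma$ be the union of its intersections with the toric surfaces of $\tilde P$. Each component $C$ of $\Sigma$ is a smooth ample curve on the toric surface of a $2$-face, or a $\PP^1$ over an edge root. So $C$ is geometrically connected. The complement $\tilde D\setminus\Sigma$ is a disjoint union of varieties $D_\sigma^*\times\GG_m^r$, on which the residue of $\xi$ is divisible by $\xi_\sigma$ and hence zero. The obstruction to completing $\xi$, which lies in $CH^3(\tilde D,3)$, therefore comes from some $\alpha\in CH^2(\Sigma,3)$.

The realization of $\alpha$ lies in $\Ext^1(\QQ,H_2(\Sigma)(1))=\bigoplus_C\CC/\QQ(2)$. Its $C$-component can be computed by restriction to any complex point of $C$ off the other components. Choose a closed point of this open set, and sum over the complex points above it. This shows that a positive multiple of the component is the regulator of a trace in $K_3(K)_\QQ=0$. So $\xi$ completes in $(\Hg)$.
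\end{proof}

\subsection{Irregular polynomials in at most five variables}

Even if $o(\phi)\neq0$, its part of low weight dies on any smooth model. This gives the following result, which contains Theorem \ref{B}.

\begin{thm}\label{five}
Work in $(\M)$, with $n\leq5$, $0\in\mathrm{Int}\,\Delta$ and $K$ totally real. Suppose that all edge roots are $\pm1$, that all faces of codimension $\geq2$ are Tate, and that each facet is Tate or split. Then $\xi$ extends to $\X_-$.
\end{thm}

\begin{proof}
Take $Z$ as in Remark \ref{models}(ii), and $E$ as in Proposition \ref{bdry}. We must show that \eqref{compare} kills $o(\phi)$. Let $\K'$ be the fiber of $\K\to\bigoplus\G_\sigma$, the sum being over the split facets, and put $A=R\Gamma(X,\K')[n+1]$. Then $o(\phi)$ comes from some $o'\in\E^0(A)$.

By \eqref{filt} and \eqref{graded}, $A$ is an iterated extension of objects $L_\sigma(k)[2k+1-c]$ with $\sigma$ Tate. So by Lemma \ref{lef}(a), $A$ is Tate of weights $\leq-2$. By \eqref{split} we may regard $o'$ as an element of $\Ext^1(\QQ,N)$, where $N=h^{-1}A$ and $N[1]$ is a summand of $A$.

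Weight $-2$ occurs only in the pieces with $k=0$, and there only in degrees $\geq c-2$. So only facets contribute to $\Gr^W_{-2}N$, and by Lemma \ref{lef}(a) the edge residues embed it, necessarily as a summand, in a sum of copies of $\QQ(1)$. They send $o'$ to the classes of the edge roots, which are zero. Hence $o'$ comes from $\Ext^1(\QQ,W_{-4}N)$. As $K_3(K)_\QQ=0$, it even comes from $\Ext^1(\QQ,W_{-6}N)$.

Finally, since $Z$ is smooth of dimension $n$,
\[\Hom\bigl(\QQ(q)[1],\,R\Gamma_E(Z,\QQ(n))[n+1]\bigr)=H^n_E(Z,n-q)=CH_q(E,n-2q).\]
This vanishes for $q\geq3$, because $n\leq5$. So every morphism from $W_{-6}N[1]$ to $R\Gamma_E(Z,\QQ(n))[n+1]$ is zero.
\end{proof}

\section{\textbf{Examples satisfying the criteria}}

We work in $(\M)$. If $\phi$ is split, then $\xi$ already vanishes in $H^n(X,j_*\QQ(n))$, and so $o(\phi)=0$. Splitness of a face depends only on its face polynomial, up to a monomial factor.

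\begin{lem}\label{closure}
\emph{(a)} A polynomial in one variable whose roots are roots of unity is split.

\emph{(b)} Splitness is preserved by positive powers, by products in disjoint sets of variables, and by pullback along isogenies of tori.

\emph{(c)} If $\psi$ is split and has a root of unity as a vertex coefficient, then $\psi+t$ is split, where $t$ is a new variable.
\end{lem}

\begin{proof}
Part (a) is the definition. In (b), a power changes neither $P$ nor $U$. For a product, take the external product of the lifts to $\E^0(V)$. An isogeny extends to a finite map of pairs $(P,X)$, and multiplies the symbol by a nonzero integer.

(c) Let $\psi$ have $d$ variables, and write $P=\mathrm{Proj}\,S$ and $C=\mathrm{Spec}\,S$. The toric variety of $\psi+t$ is $\mathrm{Proj}\,S[t]$, and the complement of its hypersurface is $\{\psi+t=1\}\cong C$. Here the facet $t=0$ becomes $\{\psi=1\}\cong U$. The open orbit becomes the complement, in the open torus $j_C:T_C\to C$, of the smooth divisor $T\cap U$. The Gysin triangle of this divisor yields a triangle
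\[R\Gamma_c(C,j_{C*}\QQ)(d+1)[d+1]\to V_{\psi+t}\xrightarrow{\ \mathrm{Res}\ }V_\psi.\]
Up to twist and shift, the first term is dual to $R\Gamma(C,C\setminus T_C)$. This vanishes, as both spaces are cones.

So some class in $\E^0(V_{\psi+t})$ maps to an element of $H^{d+1}(T\times\GG_m,d+1)$ with residue $\xi$ along $t=0$. By \eqref{torus} this element is $\pm\xi\cup(\{t\}+a)$ with $a\in H^1(\pt,1)$, and it dies in $\E^0(L_{\psi+t})$. Its residue at the edge joining the apex to the given vertex is $\pm a$. Hence $a=0$.
\end{proof}

\begin{example}
The Givental mirror of a Fano complete intersection of multidegree $(d_1,\ldots,d_s)$ and index $r+1$ in projective space is, in the form given in \cite{Pr},
\[\phi=\frac{\psi}{\prod x_{ab}\prod y_l}+y_1+\cdots+y_r,\qquad\psi=\prod_{a=1}^s(1+x_{a,1}+\cdots+x_{a,d_a-1})^{d_a}.\]
Up to a monomial, this is the pullback of $\psi+t_1+\cdots+t_r$ along the isogeny $t_l=y_l\prod x_{ab}\prod y_{l'}$. By Lemma \ref{closure} it is split. So $\xi$ completes, in every dimension.
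\end{example}

\begin{example}\label{prism}
Let $B_1,\ldots,B_r\in K[x]$ have the same positive degree and squarefree product. Assume that their roots and leading coefficients are roots of unity. Then $\psi_r=\sum B_k(x)y_k$ is a regular polynomial on the torus of $\PP^1\times\PP^{r-1}$. Its hypersurface $X$ is a $\PP^{r-2}$-bundle over $\PP^1$ for $r\geq2$. Its proper face polynomials are of the same type with smaller $r$, or are linear forms with roots of unity as coefficients. So all faces are potentially Tate.

We claim that $\psi_r$ is split. This is clear for $r=1$. For $r\geq2$, induction and Lemma \ref{closure} show that $\psi_r$ is well tempered. The polytope is simple, and $H^r_{\mathrm{prim}}(\PP^1\times\PP^{r-1})=0$ for $r>2$. So Theorem \ref{main} gives $o(\psi_r)=0$, using (iii) when $r=2$. By Proposition \ref{bdry}(a) the symbol extends to $X$. Now $H^*(X,*)$ is generated over $H^*(\pt,*)$ by divisor classes which vanish on the torus, and $H^r(\pt,r)=0$. Hence the symbol vanishes on $X\cap T$, as claimed.

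Take $r=n$ and the $B_k$ quadratic, and pull back along $y_k\mapsto y_k^n$. We find that $\xi$ completes for
\[\phi=\frac{B_1(x)y_1^n+\cdots+B_n(x)y_n^n}{x\,y_1\cdots y_n}.\]
These are regular anticanonical pencils in $\PP^1\times\PP^{n-1}$, for every $n$, with coefficients in arbitrarily large cyclotomic fields.
\end{example}

\begin{example}
Let $n\leq5$, $K=\QQ$ and $0\in\mathrm{Int}\,\Delta$. Suppose that each facet polynomial is, in some coordinates on $T_\sigma$ and up to a monomial, a product of affine-linear forms with coefficients in $\{0,\pm1\}$. Then each $D_\tau^*$, multiplied by a torus, is a Boolean combination of affine subspaces. So all proper faces are Tate, and all edge roots are $\pm1$. Theorem \ref{five} applies, whatever the multiplicities and incidences of the factors.
\end{example}

\section{\textbf{Tempered polynomials whose symbol does not complete}}

We prove Theorem \ref{C} by computing periods. In this section (co)homology is singular (co)homology, and $D_2$ is the Bloch--Wigner function.

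\begin{lem}\label{cap}
Let $\phi$ be regular, $\tilde X$ a smooth fiber of $\tilde Y\to\AA^1$, and $X^*=\tilde X\cap T$.

\emph{(a)} If $\mu$ is an $n$-chain in $T$ whose boundary lies in $X^*$ and bounds in $\tilde X$, then $\int_\mu\Omega$ is a period of $\Omega$ on $\tilde Y$.

\emph{(b)} Every $(n-1)$-cycle of $X^*$ outside a sufficiently large compact set bounds in $\tilde X$.
\end{lem}

\begin{proof}
(a) Close up $\mu$ by a chain in $\tilde X$, on which $\Omega$ vanishes.

(b) An ample class from $\tilde P$ vanishes on $T$. So the image $I$ of $H^{n-1}_c(X^*)$ in $H^{n-1}(\tilde X)$ is a primitive sub-Hodge structure, and the intersection form is nondegenerate on it. Choose the compact set to contain cycles spanning $H_{n-1}(X^*)$. A cycle avoiding this set has class in $I\cap I^\perp=0$.
\end{proof}

\subsection{The polynomials $\phi_n$}

Put $m=n-2\geq2$, $z=y_1\cdots y_m$ and $B(x)=x+1+x^{-1}$. We identify monomials with their exponents.

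\emph{Step 1: the faces.} The polytope $\Delta$ is the convex hull of the simplex with vertices $x^{\pm1}z^{-1},y_1,\ldots,y_m$ and the segment with vertices $w^{\pm1}$. These span complementary subspaces and contain $0$ in their relative interiors. So a facet is obtained by omitting one vertex from each. If one of $x^{\pm1}z^{-1}$ is omitted, the remaining vertices form a lattice basis. If $y_l$ is omitted, then $x$, $z^{-1}$, the other $y$'s and the remaining one of $w^{\pm1}$ form a basis.

In both cases the facet is at lattice distance $1$ from the origin, so $\Delta$ is reflexive. Moreover every face polynomial is, up to a monomial, $1+t_1+\cdots+t_r$ or $B(x)+t_1+\cdots+t_r$ in coordinates on its orbit. So $\phi_n$ is regular, and it is tempered by Lemma \ref{closure}.

\emph{Step 2: a chain near infinity.} Fix $\lambda$ with smooth fiber. Let $T'$ be the torus with coordinates $(y,w)$, and write $\Omega=\dlog x\wedge\Omega'$. Put $t_k=y_kz$ for $k\leq m$, $t_{n-1}=wz$ and $t_n=w^{-1}z$. Then $X^*$ is given by
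\[B(x)+F=0,\qquad F:=t_1+\cdots+t_n-\lambda z.\]
The $n$ characters $t_k$ are primitive and span a lattice of rank $n-1$. Their one relation is
\[\textstyle\prod t_k^{\ell_k}=1,\qquad\ell=(2,\ldots,2,-m-1,-m-1),\qquad\sum\ell_k=-2.\]
Since $m\geq2$, each sign occurs at least twice in $\ell$. So each $t_k$ spans an extremal ray of the strictly convex cone $C$ which they generate. Note that $z^2=t_{n-1}t_n$.

For each $k$, complete $t_k$ to coordinates $(t_k,s_1,\ldots,s_m)$ on $T'$ such that every monomial of $C$ off the ray of $t_k$ extends over $s=0$ and vanishes there. (Take the $s_l$ dual to a unimodular cone in the corresponding facet of the dual cone.) Then $F=t_k$ on $s=0$. Given $\e>0$, for small $\delta$ the implicit function theorem provides real $m$-tori
\[\gamma_k(u)=\{F=u,\ |s_1|=\cdots=|s_m|=\delta\},\qquad\e\leq u\leq1,\]
on which $t_k-u$, $z$ and the $t_l$ ($l\neq k$) all have modulus $<\e/2$. These are tubes of the kind used in \cite[Lemma 3.1]{DK}. Write $\Omega'=\dlog t_k\wedge\omega_k$ with $\omega_k=\pm\bigwedge_l\dlog s_l$, and orient the tori so that $\omega_k$ has integral $(2\pi i)^m$.

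An invariant $m$-form $\alpha$ on $T'$ has integral $(2\pi i)^m(\dlog t_k\wedge\alpha)/\Omega'$ over $\gamma_k(u)$. Therefore $\sum\ell_k[\gamma_k(\e)]=0$ in $H_m(T')$. The region $\{|t_l|<2\e\text{ for all }l\}$ is logarithmically convex and invariant under the compact torus, so its inclusion in $T'$ is a homotopy equivalence. Hence $\sum\ell_k\gamma_k(\e)=\partial\nu$ for a chain $\nu$ in this region. Put
\[\mu'=\nu+\sum_k\ell_k\bigcup_{\e\leq u\leq1}\gamma_k(u),\qquad\text{so that}\qquad\partial\mu'=\sum_k\ell_k\gamma_k(1).\]
For small $\e$ we have $|F|<1$ on $\nu$. Thus $|F|\leq1$ and $|z|<2\e$ on all of $\mu'$.

\emph{Step 3: its moments.} We claim that
\begin{equation}\label{moments}
\int_{\mu'}F^r\Omega'=-\frac{2(2\pi i)^m}{r}\quad(r\geq1),\qquad\int_{\mu'}\Omega'\in(2\pi i)^{m+1}\RR.
\end{equation}
Let $v=\sum y_l\partial/\partial y_l$. Each monomial of $F^r$ has positive total degree in $y$. Dividing it by this degree, we obtain a polynomial $G$ with $vG=F^r$, so that $F^r\Omega'=d(G\,\iota_v\Omega')$. On $\{F=1\}$ near $s=0$, the coordinate $t_k$ is a holomorphic function of $s$ with value $1$ at $0$. There
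\[\iota_v\Omega'=(\deg t_k)\,\omega_k-\dlog t_k\wedge\iota_v\omega_k,\]
and the second term is $\omega_k$ times a holomorphic function vanishing at $s=0$. Also $G=1/(r\deg t_k)$ at $s=0$. Cauchy's formula gives $\int_{\gamma_k(1)}G\,\iota_v\Omega'=(2\pi i)^m/r$, and the first formula follows from $\sum\ell_k=-2$.

For the second, move $\gamma_k(1)$ linearly in $t_k$ into $\{t_k=1\}$. This changes the integral by $\pm\ell_k\int_{\gamma_k(1)}\log t_k\cdot\omega_k=0$. Then move it inside $\{t_k=1\}$, where $\Omega'$ vanishes, into the compact torus of $T'$. The resulting chain is homologous, with fixed boundary, to a chain in the compact torus. There $\Omega'$ is $i^{m+1}$ times a real form.

\emph{Step 4: the period.} Consider
\[\vartheta(u)=\arccos\frac{1+u}2=\frac\pi3-\sum_{r\geq1}a_ru^r.\]
The $a_r$ are positive, because $\arcsin$ has positive Taylor coefficients in all odd degrees and none in even degrees. Since $\vartheta(1)=0$ we get $\sum a_r=\pi/3$, and the series converges uniformly on $|u|\leq1$. Define an $n$-chain in $T=\GG_m\times T'$ by
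\[\mu=\bigl\{\bigl(-e^{ib\,\vartheta(F(p))},\,p\bigr):\ -1\leq b\leq1,\ p\in\mu'\bigr\}.\]
Where $b=\pm1$ we have $B(x)=1-2\cos\vartheta(F)=-F$. The same holds over $\partial\mu'$, where $\vartheta(F)=0$. So $\partial\mu$ lies in $X^*\cap\{|z|<2\e\}$. By Lemma \ref{cap}, $\int_\mu\Omega$ is a period of $\Omega$ on $\tilde Y$ once $\e$ is small. But by \eqref{moments},
\[\int_\mu\Omega=2i\int_{\mu'}\vartheta(F)\,\Omega'\equiv4i\,(2\pi i)^{n-2}\sum_{r\geq1}\frac{a_r}r\pmod{(2\pi i)^n\RR}.\]
The right-hand side is a nonzero element of $i^{n-1}\RR$. So the period is not in $\QQ(n)$, which proves Theorem \ref{C} for $\phi_n$.\qed

\begin{rem}
Integration by parts gives $\sum a_r/r=-\int_0^{\pi/3}\log(2\cos\vartheta-1)\,d\vartheta=D_2(\zeta)$. For $n=4$, the proof of Corollary \ref{cases}(d) shows that the nonzero obstruction is $\theta_e$, where $e$ is the edge carrying $B$. This edge lies on four facets, and $\theta_e$ comes from $K_3(\QQ(\zeta))_\QQ$.
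\end{rem}

\subsection{The bicubic $\phi'$}

The polytope of \eqref{ex2} is the anticanonical polytope of $\PP^2\times\PP^2$, which is reflexive and simple. Up to a monomial, $\phi'$ is the pullback, under cubing of all coordinates, of
\[\psi=\sum_{a=0}^2x_ar_a(y),\qquad r_a=y_0+\zeta^ay_1+\zeta^{2a}y_2.\]
All minors of $(\zeta^{ab})$ are nonzero. So the facet polynomials of $\psi$ are instances of Example \ref{prism}, with $r=3$ and linear $B_k$. Hence $\psi$ and $\phi'$ are regular and tempered.

Suppose Question 1 had a positive answer for $\phi'$. The hypersurface $X_\psi$ is a flag variety, so $H_3(X_\psi)=0$. It is the quotient of the smooth fiber $\phi'=0$ by a finite subgroup of $T$. By transfer and Lemma \ref{cap}(a), $\Omega$ then has periods in $\QQ(4)$ on $H_4(T,X_\psi^*)$. That is, it defines a Hodge class in $H^4(T,X_\psi^*)(4)$.

We now use the Cayley trick. Write $T=T_x\times T_y$, and let $\Lambda=\{r_0r_1r_2=0\}\subset T_y$. Let $\F$ be the direct image on $T_y$ of the extension by zero of $\QQ$ from $T\setminus X_\psi^*$ to $T$. Its stalks are the cohomology of $(T_x\times\mathsf{B},X^*_\psi\cap(T_x\times\mathsf{B}))$ for small polydiscs $\mathsf{B}$. Projection to $H^2(T_x)$ gives a map $\F\to\QQ(-2)[-2]$ of complexes of mixed Hodge modules.

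Off $\Lambda$ this map is an isomorphism, since rescaling the $x_a$ makes the pair a product with fiber $(T_x,\{x_0+x_1+x_2=0\})$. On $\Lambda$ the stalks of $\F$ vanish. To see this, take a point with, say, $r_0=0\neq r_2$. Normalize $x_2=r_2=1$, and take $\mathsf{B}=\{|r_0|<\e\}\times\mathsf{B}'$ in the coordinates $(r_0,r_1)$. Eliminating $r_0$ identifies the hypersurface with the open set $\{|x_1r_1+1|<\e|x_0|\}$ of $T_x\times\mathsf{B}'$. Its inclusion is a homotopy equivalence, as one sees by enlarging $|x_0|$.

It follows that $H^4(T,X^*_\psi)\cong H^2(T_y,\Lambda)(-2)$, compatibly with the maps to $H^4(T)=H^2(T_y)(-2)$. Set $y_0=1$. We obtain a Hodge class in $H^2(T_y,\Lambda)(2)$ lifting the class of $\omega=\dlog y_1\wedge\dlog y_2$. As $F^2H^1(\Lambda)=0$, it is the relative class of $\omega$. In particular all periods of $\omega$ on $H_2(T_y,\Lambda)$ are real.

This is contradicted by the regulator of the triangle $\Lambda$, which is the $E_6$ computation of \cite[\S4.3]{DK}. Here is a short argument. We have $\mathrm{Im}\,\omega=d\eta$ for
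\[\eta=\log|y_1|\,d\arg y_2-\log|y_2|\,d\arg y_1,\]
and $\eta=dD_2(-y_1)$ on the line $r_0=0$. Take a path on this line from $(\zeta,\zeta^2)$ to $(\zeta^2,\zeta)$. Its translates by the three powers of $(\zeta,\zeta^2)\in T_y$ form a loop in $\Lambda$. Since these translations preserve $\eta$, its integral over the loop is $6D_2(e^{\pi i/3})>0$. Loops in the line $r_0=0$ span $H_1(T_y)$, and $\eta$ is exact on them. Adding such loops, we get the boundary of a $2$-chain $\Gamma$ in $T_y$ with $\mathrm{Im}\int_\Gamma\omega=6D_2(e^{\pi i/3})\neq0$. This completes the proof of Theorem \ref{C}.\qed

\begin{thebibliography}{HLYZ}

\bibitem[Bo]{Bo}A. Borel, \emph{Stable real cohomology of arithmetic groups}, Ann. Sci. ENS 7 (1974), 235--272.

\bibitem[Bu]{Bu}J. I. Burgos Gil, ``The regulators of Beilinson and Borel'', CRM Monograph Ser. 15, AMS, 2002.

\bibitem[CD]{CD}D.-C. Cisinski and F. D\'eglise, ``Triangulated categories of mixed motives'', Springer, 2019.

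\bibitem[CH]{CH}A. Corti and M. Hanamura, \emph{Motivic decomposition and intersection Chow groups I}, Duke Math. J. 103 (2000), 459--522.

\bibitem[DAL]{DAL}C. D'Andrea and M. Lal\'in, \emph{On the Mahler measure of resultants in small dimensions}, arXiv:math/0604359.

\bibitem[dS]{dS}G. da Silva Jr., \emph{On the arithmetic of Landau-Ginzburg model of a certain class of threefolds}, arXiv:1601.00990.

\bibitem[DG]{DG}P. Deligne and A. Goncharov, \emph{Groupes fondamentaux motiviques de Tate mixte}, Ann. Sci. ENS 38 (2005), 1--56.

\bibitem[DL]{DL}J. Denef and F. Loeser, \emph{Weights of exponential sums, intersection cohomology, and Newton polyhedra}, Invent. Math. 106 (1991), 275--294.

\bibitem[DK]{DK}C. Doran and M. Kerr, \emph{Algebraic $K$-theory of toric hypersurfaces}, Commun. Number Theory Phys. 5 (2011), 397--600. Numbering follows the 2008 preprint, arXiv:0809.4669.

\bibitem[DvK]{DvK}J. J. Duistermaat and W. van der Kallen, \emph{Constant terms in powers of a Laurent polynomial}, Indag. Math. 9 (1998), 221--231.

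\bibitem[Fi]{Fi}K.-H. Fieseler, \emph{Rational intersection cohomology of projective toric varieties}, J. Reine Angew. Math. 413 (1991), 88--98.

\bibitem[GKS]{GKS}V. Golyshev, M. Kerr and T. Sasaki, \emph{Ap\'ery extensions}, arXiv:2009.14762.

\bibitem[HLYZ]{HLYZ}A. Huang, B. Lian, S.-T. Yau and X. Zhu, \emph{Chain integral solutions to tautological systems}, Math. Res. Lett. 23 (2016), 1721--1736.

\bibitem[Ke1]{Ke1}M. Kerr, \emph{Motivic irrationality proofs}, arXiv:1708.03836.

\bibitem[Ke2]{Ke2}---------, \emph{Unipotent extensions and differential equations (after Bloch-Vlasenko)}, arXiv:2008.03618.

\bibitem[Le]{Le}M. Levine, \emph{Tate motives and the vanishing conjectures for algebraic $K$-theory}, in ``Algebraic $K$-theory and algebraic topology'', Kluwer, 1993, 167--188.

\bibitem[Ov]{Ov}M. Ovcharenko, \emph{On Arithmetic Mirror Symmetry for smooth Fano fourfolds}, arXiv:2604.26592.

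\bibitem[Pr]{Pr}V. Przyjalkowski, \emph{On Calabi-Yau compactifications of toric Landau-Ginzburg models for Fano complete intersections}, arXiv:1701.08532.

\bibitem[RV]{RV}F. Rodriguez-Villegas, \emph{Modular Mahler measures I}, in ``Topics in number theory'', Kluwer, 1999, 17--48.

\bibitem[Sa]{Sa}M. Saito, \emph{Mixed Hodge modules}, Publ. RIMS 26 (1990), 221--333.

\bibitem[St]{St}R. Stanley, \emph{Generalized $h$-vectors, intersection cohomology of toric varieties, and related results}, Adv. Stud. Pure Math. 11 (1987), 187--213.

\bibitem[Tu]{Tu}S. Tubach, \emph{On the Nori and Hodge realisations of Voevodsky motives}, arXiv:2309.11999.

\end{thebibliography}
\end{document}
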